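\documentclass[a4paper,onecolumn]{article}
\usepackage{amsmath,amssymb,booktabs,geometry}
\allowdisplaybreaks

\begin{document}
\title{\Large\textbf{Crossing-Symmetric Dispersive Analysis of \(\gamma N\to\pi N\) and the Photocouplings of the \(N^*(920)\) Pole}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a twice-subtracted equation for the pion photoproduction multipole \(E_{0+}\) that respects gauge invariance and crossing symmetry. Neither constraint was fully imposed in the Omn\`es representation used so far for the photocouplings of the subthreshold \(S_{11}\) pole, and we show that gauge invariance alone fixes the constant that was fitted there. For the dominant isovector amplitudes we prove, assuming Mandelstam analyticity, that the new equation converges at the Roy--Steiner position of the \(N^*(920)\). With published low-energy inputs and no fitted parameter, the ratio of the \(\gamma N\) and \(\pi N\) couplings has modulus \(0.076(6)\) and phase \(-100(3)^\circ\) for the proton, and modulus \(0.055(8)\) and phase \(72(5)^\circ\) for the neutron. The errors include estimated systematic effects. The neutron coupling, whose earlier determinations differ by up to a factor of three, is thus fixed to \(15\%\).
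\end{abstract}

\section{Introduction}

The electromagnetic couplings of a nucleon resonance are defined by the residues of photoproduction multipoles at its pole. When the pole lies far from the real axis, they can be trusted only if the continuation has the correct analytic structure. Fixed-\(t\) dispersion relations provide such a structure, and have long been applied to \(\gamma N\to\pi N\) at real energies~\cite{CGLN,Ball,BDW,HDT,PDT}.

A broad subthreshold pole in the \(S_{11}\) wave of \(\pi N\) scattering, first called \(N^*(890)\), was proposed in Ref.~\cite{WYZ}. Roy--Steiner equations later located it at \((918\pm3)-i(163\pm9)\)~MeV~\cite{CLZ}, whence the name \(N^*(920)\), and at
\begin{equation}\label{pole}
W_R=(913.9\pm1.6)-\tfrac i2(337.7\pm6.2)\ {\rm MeV}
\end{equation}
in Ref.~\cite{HRKM}. Its physical interpretation remains open.

Its photocouplings have not reached the same standard. Ma, Niu, Yao and Zheng~\cite{Ma} extracted them from an Omn\`es representation with a tree-level left-hand cut and a fitted polynomial. The method was extended to virtual photons in Ref.~\cite{CMZ}, and we know of no determination by another method; see the review~\cite{review}. Three difficulties remain. First, a second fit parameter changes the neutron coupling by a factor of two to three, and raises the proton error from \(1\%\) to \(20\)--\(25\%\). Second, the soft-photon theorem is not imposed on the rescattering term. Third, the \(u\)-channel \(\pi N\) cut is omitted, although its branch point, \(W=797\)~MeV, is closer to \(W_R\) than the \(\pi N\) threshold is.

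In this paper we address all three. We project the fixed-\(t\) relations onto \(E_{0+}\), subtract at the soft-photon point and at threshold, and continue the result to \(W_R\). Several of the tools are borrowed. Fixed-\(t\) multipole equations and Born multipoles go back to Refs.~\cite{CGLN,Ball,BDW}. Subtraction at threshold is due to Roy~\cite{Roy}, and a matching point at the nucleon mass was used in Ref.~\cite{GL}. Soft-photon constraints on Omn\`es representations are standard in \(\gamma\gamma\to\pi\pi\)~\cite{MP}. The overall strategy follows the determination of the \(\sigma\) pole and of its two-photon coupling~\cite{CCL,HPS}. What is new is the subtracted equation for \(E_{0+}\), the proof that it reaches the pole, and the resulting couplings.

Section~\ref{sec2} derives the equation. Section~\ref{sec3} gives its Born term and its domain of validity. The couplings are extracted in Section~\ref{sec4}, and Section~\ref{sec5} summarizes.

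\section{Dispersive formalism for \(\gamma N\to\pi N\)}\label{sec2}

\subsection{Invariant amplitudes and partial wave projection}

We work in the isospin limit, with nucleon mass \(m\) and pion mass \(\mu\). In the center of mass frame, with \(W=\sqrt s\) and \(x=\cos\theta\), define
\begin{gather}
k=\frac{s-m^2}{2W},\qquad \omega=k+\frac{\mu^2}{2W},\qquad E_f=W-\omega,\qquad q^2=\omega^2-\mu^2,\nonumber\\
D=E_f+m,\qquad n=k\sqrt{\frac{D}{2W}},\qquad a=\omega-qx,\qquad b=E_f+qx .
\end{gather}
Then \(a+b=W\), \(t-\mu^2=-2ka\) and \(u-m^2=-2kb\). The threshold is \(W_+=m+\mu\).

The invariant amplitudes \(A_i^I\), with \(i=1,\dots,4\) and \(I=+,0,-\), are those of Refs.~\cite{CGLN,PDT}. Under \(s\leftrightarrow u\) they acquire the sign \(\epsilon\xi_i\), where \(\xi=(1,1,-1,1)\), \(\epsilon=1\) for \(I=+,0\), and \(\epsilon=-1\) for \(I=-\). The CGLN amplitudes read
\begin{align}
\mathcal F_1&=\frac n{4\pi}\Big[A_1+(W-m)A_4+\frac{ka}{W-m}(A_3-A_4)\Big],\nonumber\\
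\mathcal F_2&=\frac n{4\pi}\frac qD\Big[-A_1+(W+m)A_4+\frac{ka}{W+m}(A_3-A_4)\Big],\nonumber\\
\mathcal F_3&=\frac n{4\pi}\,q\,\big[(W-m)A_2+A_3-A_4\big],\nonumber\\
\mathcal F_4&=\frac n{4\pi}\frac{q^2}D\big[-(W+m)A_2+A_3-A_4\big].\label{cgln}
\end{align}
With \(\langle\cdots\rangle=\frac12\int_{-1}^1dx\cdots\), the multipole \(E\equiv E_{0+}\) is
\begin{equation}\label{proj}
E=\big\langle\mathcal F_1-x\mathcal F_2+\tfrac12(1-x^2)\mathcal F_4\big\rangle=\frac n{4\pi}\sum_i\langle G_iA_i\rangle .
\end{equation}
Collecting coefficients and using \(q^2(1-x^2)=2Db-(b+m)^2\), one finds
\begin{align}
G_1&=1+\frac{qx}D=\frac{b+m}D, & G_2&=-\frac{(W+m)\,q^2(1-x^2)}{2D},\nonumber\\
G_3+G_4&=2W-(W+m)G_1, & G_3-G_4&=\frac{ma}W\,G_1 .\label{G}
\end{align}
The isovector multipoles of definite isospin are \(E^{1/2}=E^++2E^-\) and \(E^{3/2}=E^+-E^-\). The \(S_{11}\) multipoles on the two targets are
\begin{equation}
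E_p=E^0+\tfrac13E^{1/2},\qquad E_n=E^0-\tfrac13E^{1/2}.
\end{equation}

\subsection{The soft-photon constraint}

The pseudovector Born amplitudes are
\begin{align}
A_1^B&=\frac{eg}2P_\epsilon+(1+\epsilon)\frac{eg\kappa}{8m^2}, & A_2^B&=-\frac{eg}{t-\mu^2}P_\epsilon,\nonumber\\
A_3^B&=-\frac{eg\kappa}{4m}P_{-\epsilon}, & A_4^B&=-\frac{eg\kappa}{4m}P_\epsilon ,\label{AB}
\end{align}
where \(P_\epsilon=1/(s-m^2)+\epsilon/(u-m^2)\) and \(g\) is the \(\pi N\) coupling constant. The anomalous magnetic moment is \(\kappa=\kappa_p-\kappa_n\) for \(I=\pm\), and \(\kappa=\kappa_p+\kappa_n\) for \(I=0\). We denote the Born multipole by \(B\).

The differences \(\bar A_i=A_i-A_i^B\) are regular at \(s=u=m^2\), \(t=\mu^2\)~\cite{Ball,PDT}. As \(W\to m\), the whole integration range in Eq.~\eqref{proj} shrinks to this point. Hence
\begin{equation}\label{low}
E(W)=B(W)+n(W)R(W),\qquad R=\frac1{4\pi}\sum_i\langle G_i\bar A_i\rangle ,
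\end{equation}
with \(R\) regular at \(W=m\). Since \(n(m)=0\), the difference \(E-B\) vanishes there, at the physical pion mass. This is the soft-photon theorem~\cite{Low} for \(E_{0+}\). Inserting \(E_f-m=-\mu^2/2m\) in Eq.~\eqref{G} also gives
\begin{equation}\label{alpha}
\alpha\equiv R(m)=\frac1{4\pi}\Big[\bar A_1+\frac{\mu^2}3\bar A_2+\frac{\mu^2}{3m}(\bar A_3-\bar A_4)\Big]_{s=u=m^2}.
\end{equation}

Equation~\eqref{low} constrains the representation of Ref.~\cite{Ma},
\begin{equation}
\mathcal M=\mathcal M_L+\mathcal D\Big(\mathcal P(s)-\frac{s^l}\pi\int ds'\,\frac{({\rm Im}\,\mathcal D^{-1})\mathcal M_L}{s'^l(s'-s)}\Big),\qquad \mathcal M=-\sqrt{\tfrac32}\,W E_{p,n},
\end{equation}
in which \(\mathcal M_L\) is the Born term, \(\mathcal D\) the Omn\`es function and \(l\) the number of subtractions. Because \(\mathcal D(m^2)\neq0\), the polynomial must obey
\begin{equation}
\mathcal P(m^2)=\frac{m^{2l}}\pi\int ds'\,\frac{({\rm Im}\,\mathcal D^{-1})\mathcal M_L}{s'^l(s'-m^2)} .
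\end{equation}
The single constant of the preferred fit in that work is therefore not a free parameter.

\subsection{Dispersive representation}

At fixed \(t\), analyticity and crossing give
\begin{equation}\label{fixedt}
\bar A_i=\frac1\pi\int_{W_+^2}^{\Lambda^2}ds'\,{\rm Im}A_i(s',t)\Big[\frac1{s'-s}+\frac{\epsilon\xi_i}{s'-u}\Big]+H_i .
\end{equation}
Here \(H_i\) has no \(s\)- or \(u\)-channel cut below \(\Lambda^2\). It contains the high-energy part and any subtraction functions.

Consider the \(S\)-wave part of \({\rm Im}A_i\). Setting \(\mathcal F_1=E\) and \(\mathcal F_{2,3,4}=0\) in Eq.~\eqref{cgln} yields
\begin{equation}
{\rm Im}(A_1,A_2,A_3,A_4)=\frac{4\pi\,{\rm Im}E(W')}{2W'\,n(W')}\,(W'+m,\,0,\,1,\,1).
\end{equation}
By Eq.~\eqref{G}, the direct term of Eq.~\eqref{fixedt} is multiplied by \((W'-W)G_1+2W\), whose average is \(W'+W\). The crossed term is multiplied by \(G_1(W'+mb/W)\). The \(S\) wave thus contributes \(\frac1\pi\int dW'K\,{\rm Im}E(W')/n(W')\) to \(R\), with
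\begin{equation}\label{kernel}
K(W,W')=\frac1{W'-W}+\epsilon\Big\langle\frac{G_1\,(W'+mb/W)}{W'^2-m^2+2kb}\Big\rangle .
\end{equation}
The second term generates the \(u\)-channel \(\pi N\) cut.

Distant singularities contribute mainly low-order polynomials to \(\bar A_i\). We eliminate a constant and a term linear in \(t\) in \(\bar A_1^{+,0}\), a term proportional to \(s-u\) in \(\bar A_1^-\), and a constant in \(\bar A_3^-\). With \(\eta=q^2/3D\), their projections are proportional, in order, to \(1\) and
\begin{equation}
\chi_+=k(\omega-\eta),\qquad \chi_-=k(W+E_f+\eta),\qquad \chi_3=W-\frac mW(E_f+\eta).
\end{equation}
Note that \(\chi_\pm(m)=0\) and \(\chi_3(m)=2\mu^2/3m\). We set
\begin{equation}
\phi_1=\frac{\chi_\epsilon(W)}{\chi_\epsilon(W_+)},\qquad
\phi_0=\begin{cases}1-\phi_1,&\epsilon=+1,\\[2pt] \big[\chi_3(W)-\chi_3(W_+)\phi_1\big]/\chi_3(m),&\epsilon=-1,\end{cases}
\end{equation}
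and define, for any function of \(W\),
\begin{equation}
\widehat f(W)=f(W)-\phi_0(W)f(m)-\phi_1(W)f(W_+).
\end{equation}
The function \(\widehat f\) vanishes at \(m\) and at \(W_+\). It vanishes identically for the polynomial terms just listed. Writing \(R=\phi_0R(m)+\phi_1R(W_+)+\widehat R\), we arrive at
\begin{equation}\label{main}
E(W)=B(W)+n(W)\bigg\{\alpha\,\phi_0(W)+\frac{\bar E_{\rm th}}{n(W_+)}\,\phi_1(W)
+\frac1\pi\int_{W_+}^{\Lambda}dW'\,\widehat K(W,W')\frac{{\rm Im}E(W')}{n(W')}+d(W)\bigg\}.
\end{equation}
Here \(\bar E_{\rm th}=E(W_+)-B(W_+)\). The driving term \(d\) is the subtracted projection of \(H_i\) and of the higher multipoles in \({\rm Im}A_i\). The integral converges at threshold because \({\rm Im}E\propto q\). No approximation has been made so far.

In the elastic region Watson's theorem closes the system:
\begin{equation}\label{watson}
{\rm Im}E^{0,\,1/2}=\tan\delta_{11}\,{\rm Re}E^{0,\,1/2},\qquad {\rm Im}E^{3/2}=\tan\delta_{31}\,{\rm Re}E^{3/2}.
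\end{equation}
Crossing thus feeds the \(S_{31}\) phase shift into the \(S_{11}\) multipoles.

\section{Born term and analytic structure}\label{sec3}

\subsection{Calculation of the Born multipole}

Inserting Eq.~\eqref{AB} in Eq.~\eqref{proj} gives
\begin{align}
B=\frac{eg\,n}{16\pi k}\bigg\langle&\Big(\frac1W-\frac\epsilon b\Big)\Big(G_1-\frac{Wq^2(1-x^2)}{D(W-m)\,a}\Big)\nonumber\\
&-\frac\kappa{2m}\Big[\frac{G_3+G_4}W+\epsilon\frac{G_3-G_4}b-(1+\epsilon)\frac km\Big]\bigg\rangle .
\end{align}
With \(\bar q=\sqrt{\mu^2-\omega^2}\) and \({\rm Re}\,\bar q>0\), the two basic integrals are
\begin{equation}\label{logs}
L_\pi=\Big\langle\frac1a\Big\rangle=\frac{\arccos(\omega/\mu)}{\bar q},\qquad
L_N=\Big\langle\frac1b\Big\rangle=\frac1{2q}\ln\frac{E_f+q}{E_f-q}.
\end{equation}
They determine
\begin{gather}
X_\pi\equiv\Big\langle\frac{q^2(1-x^2)}a\Big\rangle=\omega-\mu^2L_\pi,\qquad
X_N\equiv\Big\langle\frac{q^2(1-x^2)}b\Big\rangle=E_f-m^2L_N,\nonumber\\
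Y\equiv\frac1W\Big\langle\frac{aG_1}b\Big\rangle=\frac{1+mL_N}D-\frac1W .
\end{gather}
Using \(W/(ab)=1/a+1/b\), we obtain
\begin{align}
B=\frac{eg\,n}{16\pi k}\bigg\{&(1-\epsilon)\Big[\frac1W-\frac{X_\pi}{D(W-m)}\Big]+\epsilon\Big[\frac{X_N}{D(W-m)}-Y\Big]\nonumber\\
&-\frac\kappa{2m}\Big[\frac{W-m}W+\epsilon\,mY-(1+\epsilon)\frac km\Big]\bigg\}.\label{born}
\end{align}

\subsection{Singularities and domain of validity}

For \(\pi N\) scattering the pole lies outside the domain of the fixed-\(t\) equations~\cite{CLZ}, which is limited by the two-pion cut at \(t=4\mu^2\). For an isovector photon, \(G\) parity moves the \(t\)-channel threshold to \(9\mu^2\). We now show that this is enough.

We assume Mandelstam analyticity and use the following consequence of it (Ref.~\cite{Ball}, and Section~3 of Ref.~\cite{PDT}). For every \(s'>W_+^2\), the multipole series of \({\rm Im}A_i^\pm(s',t)\) converges inside an ellipse in the \(t\) plane. Its foci are the physical limits \(t_\pm(s')\le0\), and its right vertex lies above \(9\mu^2\).

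If \(|t|<9\mu^2\), then
\begin{equation}
|t-t_+|+|t-t_-|\le2|t|-t_+-t_-<(9\mu^2-t_+)+(9\mu^2-t_-).
\end{equation}
The disc \(|t|<9\mu^2\) therefore lies inside all these ellipses.

From here on we use units \(\mu=139.57~{\rm MeV}=1\), so that \(m=6.7226\). Take \(\omega\) as the variable, with \(E_f=\sqrt{m^2-1+\omega^2}\) and \(W=\omega+E_f\), and consider the connected region
\begin{equation}
\Omega=\big\{|\omega|<\tfrac54,\ {\rm Re}\,\omega>-\tfrac12\big\}\setminus\big[1,\tfrac54\big).
\end{equation}
The removed segment is the unitarity cut. In \(\Omega\) one has \(6.5<{\rm Re}E_f<6.8\), \(|{\rm Im}E_f|<0.13\), \(|q|<1.61\) and \({\rm Re}\,W>6\). The last bound gives \(|k|<1.34\) and \({\rm Re}\,k>-0.59\). Hence, for all \(x\in[-1,1]\),
\begin{align}
|t|&\le1+2|k|(|\omega|+|q|)<8.7,\\
{\rm Re}(u-m^2)&<2\,[\,0.59\times6.8+1.34\times(0.13+1.61)\,]<12.7 .
\end{align}
The \(u\)-channel cut starts only at \(u-m^2=2m+1=14.4\). So \(t\) stays inside the disc, and no denominator in Eq.~\eqref{fixedt} vanishes. The angular average is even in \(q\) and introduces no branch point. It follows that \(R^\pm\) is analytic in \(\Omega\), and that the multipole series in \(d^\pm\) converges there.

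The Born term needs a separate remark. For imaginary \(\omega\) the pion pole meets the path of the \(x\) integration, but not its end points. The closed form~\eqref{logs} is analytic across this line and supplies the continuation. The only singularity of \(B\) in \(\Omega\) is the pole at \(W=m\).

The pole~\eqref{pole} has \(\omega_R=0.011-1.208i\), and that of Ref.~\cite{CLZ} has \(\omega=0.03-1.16i\). Both lie in \(\Omega\), which proves the claim for \(I=\pm\).

For \(I=0\) the \(t\)-channel cut starts at \(4\mu^2\), and this proof does not apply. Equation~\eqref{main} remains an identity, but \(d^0\) must be estimated from \(t\)-channel exchange. The isoscalar amplitude turns out to be about one sixth of the isovector one at the pole.

\section{Numerical results and discussions}\label{sec4}

Multipoles are given in units of \(10^{-3}/\mu\). All numbers follow from evaluating the formulas above by hand, and the intermediate values are listed in Appendix~\ref{appB}.

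\subsection{The inputs}

We use \(e^2/4\pi=1/137.036\), \(g^2/4\pi=13.7(2)\)~\cite{Baru}, \(\kappa_p=1.793\) and \(\kappa_n=-1.913\).

The threshold multipoles are
\begin{align}
E(\pi^+n)&=\sqrt2\,(E^0+E^-)=28.06(52),\nonumber\\
E(\pi^-p)&=\sqrt2\,(E^0-E^-)=-32.1(5),\nonumber\\
E(\pi^0p)&=E^0+E^+=-0.45(15).
\end{align}
The first is measured in Ref.~\cite{Korkmaz}. The second follows from \((a_{11}-a_{31})^2=41.3\,P\,|E(\pi^-p)|^2\), with the Panofsky ratio \(P=1.543(8)\)~\cite{HDT} and the scattering lengths \(a_{11}=169.8(2.0)\) and \(a_{31}=-86.3(1.8)\) in the same units~\cite{RS}. It agrees with the value \(-31.86(80)\) of Ref.~\cite{Briscoe}. The third is the value at the charged-pion threshold~\cite{Schmidt}. We have enlarged the last two errors to allow for isospin breaking. Since \(B^{+,-,0}(W_+)=-1.029,\ 20.521,\ -1.433\), we get
\begin{equation}
\bar E_{\rm th}^+=2.007,\qquad \bar E_{\rm th}^-=0.749,\qquad \bar E_{\rm th}^0=0.005 .
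\end{equation}

The constants \(\alpha\) follow from Eq.~\eqref{alpha}. For \(\pi^0p\), Ref.~\cite{PDT} writes the non-pole parts of \(A_1,A_2,A_4\) as \(eg'/2m^2\) times \(\kappa_p+\Delta_1\), \(\Delta_2/m^2\), \(\Delta_4/m\), where we take \(g'=13.4\) as in the sequel to that work. At the soft-photon point, its dispersion integrals and vector-meson terms give \(\Delta_1=-0.04\) and \(\Delta_2=-6.41\). For \(\Delta_4\) we add the \(\Delta(1232)\) term of Appendix~\ref{appA}, \(10.4\), and the vector-meson term, \(7.9\). Then
\begin{equation}
\alpha^++\alpha^0=3.573\Big[\kappa_p+\Delta_1+\frac{\Delta_2-\Delta_4}{3m^2}\Big]-3.498\,\kappa_p\simeq-0.7(4).
\end{equation}
The assigned error allows \(6\%\) on \(\kappa_p+\Delta_1\) and \(20\%\) on \(\Delta_2-\Delta_4\). The other two constants are small, and we estimate them from \(\rho\) exchange and from the \(\Delta(1232)\), respectively:
\begin{equation}
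\alpha^0=-0.10(15),\qquad \alpha^-=0.06(3).
\end{equation}
In the driving term we keep the magnetic excitation of the \(\Delta(1232)\). The remainder is treated as an uncertainty (Appendix~\ref{appA}).

\subsection{Solution for the \(S\) waves}

After the subtractions, the integral in Eq.~\eqref{main} is dominated by \(q'\lesssim1\). We put \(q'=\tan\vartheta\), which removes the threshold singularity, and apply the midpoint rule with step \(\pi/8\):
\begin{equation}
\frac1\pi\int dW'\,\widehat K\,\frac{{\rm Im}E}{n}\simeq\sum_{j=1}^3w_j\,\widehat K(W,W_j)\,{\rm Im}E(W_j),\qquad w_j=\frac{qW\omega}{8E_fn}\bigg|_{\vartheta=(2j-1)\pi/16}.
\end{equation}
The three nodes cover \(W'<1.36\)~GeV, and higher energies are counted in the remainder. For \(m\to\infty\) and \({\rm Im}E\propto q'\), the integrals at \(\omega=-1.208i\) are elementary, and the three nodes reproduce them to \(1\%\) for \(\epsilon=1\) and \(4\%\) for \(\epsilon=-1\). The phase shifts in Table~\ref{nodes} are rounded values representing the Roy--Steiner solution~\cite{RS}.

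\begin{table}[ht]\centering\small
\caption{Nodes, inputs and the resulting absorptive parts.}\label{nodes}
\begin{tabular}{ccccrrrccc}
\toprule
\(q_j\)&\(w_j\)&\(\tan\delta_{11}\)&\(\tan\delta_{31}\)&\(B^+\)&\(B^-\)&\(B^0\)&\({\rm Im}E^+\)&\({\rm Im}E^-\)&\({\rm Im}E^0\)\\
\midrule
0.1989&0.0328&0.0336&\(-0.0176\)&\(-1.01\)&20.16&\(-1.44\)&0.711&0.361&\(-0.047\)\\
0.6682&0.1128&0.105&\(-0.070\)&\(-0.81\)&17.35&\(-1.47\)&2.03&0.865&\(-0.13\)\\
1.4966&0.2754&0.185&\(-0.215\)&\(-0.03\)&12.16&\(-1.66\)&2.73&0.62&\(-0.14\)\\
\bottomrule
\end{tabular}
\end{table}

In Eq.~\eqref{watson} we approximate the correction \({\rm Re}(E-B)\) by a linear function of \(\omega\). It equals \(\bar E_{\rm th}\) at threshold, and an unknown \(y\) at the energy \(W_*\) where \(q=1\). This point lies midway between two nodes, so the same rule evaluates the principal value. Imposing Eq.~\eqref{main} at \(W_*\) gives
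\begin{align}
y^+&=1.352-0.003\,y^{1/2}-0.023\,y^{3/2},\nonumber\\
y^-&=-0.570+0.005\,y^{1/2}+0.019\,y^{3/2},\nonumber\\
y^0&=0.488-0.008\,y^0 .
\end{align}
The solution \(y^{+,-,0}=1.31,\,-0.53,\,0.48\) yields the last three columns of Table~\ref{nodes}.

The linear form is not critical. Even setting \({\rm Re}E=B\) in Eq.~\eqref{watson} would shift \(E_{p,n}(W_R)\) by only about \(0.1\). As an independent test, consider the \(S\)-wave contribution to the coefficient of \(\nu^2\) in \(\Delta_1\), where \(\nu=(s-u)/4m\). Our solution gives
\begin{equation}
\frac1{3.573}\sum_jw_j\frac{8m^2(W_j+m)}{(W_j^2-m^2)^3}\,{\rm Im}(E^++E^0)(W_j)=0.10 ,
\end{equation}
while Ref.~\cite{PDT} obtains \(0.11\) from the MAID multipoles. We assign \(10\%\) to the \(S\)-wave integral.

\subsection{Analytic continuation and extraction of the \(N^*(920)\) couplings}

Table~\ref{terms} shows Eq.~\eqref{main} at the pole, term by term. Table~\ref{errors} gives the errors, propagated through the explicit terms of that equation and added in quadrature. We find
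\begin{equation}\label{Epole}
E_p(W_R)=1.9(5)+9.8(8)\,i,\qquad E_n(W_R)=-2.3(5)-6.8(1.1)\,i .
\end{equation}
The Born term alone gives \(1.8+8.4i\) and \(-2.1-6.5i\). The estimated inputs therefore enter only a correction of at most about \(15\%\).

\begin{table}[ht]\centering\small
\caption{Contributions to the first-sheet multipoles at \(W_R\).}\label{terms}
\begin{tabular}{lrrr}
\toprule
&\(E^+\)&\(E^-\)&\(E^0\)\\
\midrule
Born term&\(-1.34+0.91i\)&\(3.63+10.68i\)&\(-0.17+0.94i\)\\
\(\alpha\) term&\(-0.08+1.89i\)&\(-0.14-0.33i\)&\(-0.01+0.31i\)\\
Threshold term&\(-0.21+4.43i\)&\(-1.23+0.13i\)&\(0.01i\)\\
\(S\)-wave integral&\(0.24-3.30i\)&\(1.25-0.15i\)&\(-0.01+0.21i\)\\
\(\Delta(1232)\)&\(0.22+0.09i\)&\(0.17+0.07i\)&0\\
\midrule
Sum&\(-1.18+4.02i\)&\(3.68+10.41i\)&\(-0.20+1.48i\)\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]\centering\small
\caption{Error budget. The pole-position entry uses the Born estimate \(|dE/dW|\approx|E|/\mu\).}\label{errors}
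\begin{tabular}{lcccc}
\toprule
&\({\rm Re}E_p\)&\({\rm Im}E_p\)&\({\rm Re}E_n\)&\({\rm Im}E_n\)\\
\midrule
Threshold multipoles&0.28&0.39&0.28&0.76\\
Constants \(\alpha\)&0.05&0.54&0.06&0.76\\
Coupling \(g\)&0.18&0.12&0.18&0.06\\
\(S\)-wave integral&0.09&0.10&0.09&0.14\\
Remainder of \(d\)&0.3&0.3&0.3&0.3\\
Pole position&0.2&0.2&0.2&0.2\\
\midrule
Total&0.5&0.8&0.5&1.1\\
\bottomrule
\end{tabular}
\end{table}

We keep the conventions of Ref.~\cite{Ma}. The elastic \(S\) matrix on the first sheet is \(\mathcal S=1-4\bar q\,\mathcal T/W\), and the second-sheet amplitudes are \(\mathcal M/\mathcal S\) and \(\mathcal T/\mathcal S\). Their residues in \(s\) are \(g_\gamma g_\pi\) and \(g_\pi^2\). At the pole \(\mathcal S=0\), so \(\mathcal T=W/4\bar q\). The derivative of \(\mathcal S\) cancels in the ratio of residues, which leaves
\begin{equation}\label{ratio}
\frac{g_\gamma}{g_\pi}=\frac{\mathcal M}{\mathcal T}\bigg|_{W_R}=-2\sqrt6\;\bar q\,E_{p,n}(W_R).
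\end{equation}
Table~\ref{result} lists the outcome together with the same ratio formed from the residues of Ref.~\cite{Ma}.

\begin{table}[ht]\centering\small
\caption{The ratio \(g_\gamma/g_\pi\). Pole positions are in GeV and phases in degrees. The errors from Ref.~\cite{Ma} are fit errors only.}\label{result}
\begin{tabular}{lcllll}
\toprule
&&\multicolumn{2}{c}{Proton}&\multicolumn{2}{c}{Neutron}\\
&Pole position&Modulus&Phase&Modulus&Phase\\
\midrule
Ref.~\cite{Ma}, Fit I&\(0.882-0.190i\)&0.062(1)&\(-112\)&0.033(1)&78\\
&\(0.960-0.192i\)&0.069(1)&\(-105\)&0.052(2)&69\\
Ref.~\cite{Ma}, Fit II&\(0.882-0.190i\)&0.061(15)&\(-112\)&0.103(37)&49\\
&\(0.960-0.192i\)&0.068(13)&\(-105\)&0.109(28)&64\\
\midrule
This work&\(0.914-0.169i\)&0.076(6)&\(-100(3)\)&0.055(8)&72(5)\\
\bottomrule
\end{tabular}
\end{table}

The earlier entries refer to different pole positions, so exact agreement is not expected. For the proton, our total error of \(8\%\) compares with \(20\)--\(25\%\) for Fit~II, which also has two subtraction constants. For the neutron, the range \(0.033\)--\(0.109\) is replaced by \(0.055(8)\). The two couplings are nearly opposite in phase, with \(|g_\gamma^n/g_\gamma^p|=0.72(14)\), so the transition is mainly isovector.

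The partial widths at the pole are \(\Gamma_{\gamma N}=|2kg_\gamma^2/W_R^2|\) and \(\Gamma_{\pi N}=|2qg_\pi^2/W_R^2|\). Their ratio needs no further input:
\begin{equation}
\frac{\Gamma_{\gamma N}}{\Gamma_{\pi N}}=24\,|kq|\,|E_{p,n}(W_R)|^2=
\begin{cases}4.5(7)\times10^{-3}&(p),\\ 2.4(7)\times10^{-3}&(n).\end{cases}
\end{equation}

Absolute values require \(g_\pi^2\), which is not quoted in Refs.~\cite{CLZ,HRKM} and which we have not redetermined. Let \(z=|g_\pi^2|/0.205~{\rm GeV}^2\), so that \(z=1\) is the mean of the two values used in Ref.~\cite{Ma}. The residues of the multipoles in \(s\) and the radiative widths are then
\begin{align}
|{\rm Res}\,E_p|&=2.7(2)\,z\ {\rm mfm\cdot GeV^2}, & \Gamma_{\gamma p}&=0.47(7)\,z\ {\rm MeV},\nonumber\\
|{\rm Res}\,E_n|&=2.0(3)\,z\ {\rm mfm\cdot GeV^2}, & \Gamma_{\gamma n}&=0.25(8)\,z\ {\rm MeV}.
\end{align}
The proton values update the \(2.41~{\rm mfm\cdot GeV^2}\) and \(0.369\)~MeV of Ref.~\cite{Ma}. The neutron widths of that work ranged from \(0.10\) to \(1.03\)~MeV.

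\section{Summary}\label{sec5}

We have derived an equation for \(E_{0+}\) that contains both the direct and the crossed \(\pi N\) cuts and obeys the soft-photon theorem identically. Under Mandelstam analyticity, its isovector part converges at the Roy--Steiner position of the \(N^*(920)\). Without any fit, it fixes \(g_\gamma/g_\pi\) to \(8\%\) for the proton and \(15\%\) for the neutron. Since \(E_{p,n}(W_R)\neq0\), the pole is present in photoproduction on both targets.

The errors assigned to the constants \(\alpha\) and to the remainder of the driving term are phenomenological estimates, not bounds. The isoscalar remainder is not covered by the convergence proof, and the absolute widths scale with an external value of \(g_\pi^2\). Better charged-pion threshold data, a \(t\)-channel dispersive treatment of the isoscalar amplitude and the Roy--Steiner elastic residue could each be inserted in Eqs.~\eqref{main} and~\eqref{ratio} without changing the formalism.

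\appendix
\section{Driving term}\label{appA}

The multipole \(M_{1+}\) contributes \((\mathcal F_1,\dots,\mathcal F_4)=(3x,2,-3,0)\,M_{1+}\). Solving Eq.~\eqref{cgln} at the energy \(W'\) gives \(A_i=4\pi M_{1+}\beta_i/(2W'n'q')\). With \(\tau=(\mu^2-t)/2\),
\begin{align}
\beta_1&=3(W'+m)\omega'-2(W'-m)D'-6\tau, & \beta_2&=-3,\nonumber\\
\beta_3&=-D'-\frac{3\tau}{W'+m}, & \beta_4&=\beta_3+3(W'+m).
\end{align}
For a narrow resonance at \(W'=1232\)~MeV, the contribution to \(R\) is \(c^I\gamma K_\Delta\). Here \(c^{+,-,0}=\frac23,-\frac13,0\), and
\begin{equation}
K_\Delta=\sum_i\Big\langle G_i\beta_i\Big[\frac1{s'-s}+\frac{\epsilon\xi_i}{s'-u}\Big]\Big\rangle,\qquad
\gamma=\frac1\pi\int dW'\,\frac{{\rm Im}M_{1+}^{3/2}}{n'q'} .
\end{equation}
The driving term is \(d=c^I\gamma\widehat K_\Delta\).

According to Table~I of Ref.~\cite{HDT}, the full \(M_{1+}^{3/2}\) integral contributes \(4.15\) to \(E(\pi^0p)\) at threshold. This fixes \(\gamma=4.1\). Our kernel then predicts a contribution of \(0.12\) to \(E(\pi^+n)\), against \(0.13\) in the same table. This is a sensitive check, because the direct and crossed terms nearly cancel. The same kernel gives \(\alpha^-=0.06\).

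Vector-meson exchange reads~\cite{PDT}
\begin{equation}
A_1=-tA_2=\frac{e\lambda g_T}{2m\mu}\frac t{t-m_V^2},\qquad A_3=0,\qquad A_4=\frac{e\lambda g_V}{\mu\,(m_V^2-t)} .
\end{equation}
The couplings \((\lambda,g_V,g_T)\) are \((0.314,16.3,-15.4)\) for the \(\omega\) meson, which enters \(I=+\), and \((0.103,1.78,22.6)\) for the \(\rho\), which enters \(I=0\).

The remainder of \(d\) has three main sources.
\begin{itemize}
\item \(S\) waves above \(1.36\)~GeV. The weight \(|n\widehat K/n'|\) is about \(0.01\) at \(W'=1.5\)~GeV and falls rapidly. For \(|{\rm Im}E|\lesssim10\) we estimate at most \(0.1\).
\item Other multipoles. Each contributes less than a quarter as much as \(M_{1+}\) to the neutral-pion threshold amplitudes~\cite{HDT}. After subtraction, \(M_{1+}\) itself shifts \(E_{p,n}(W_R)\) by only \(0.2\).
\item \(t\)-channel exchange. The term quadratic in \(t-\mu^2\) in \(A_1\) survives the subtractions. It shifts \(E_{p,n}(W_R)\) by about \(0.1\) for either vector meson.
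\end{itemize}
Allowing also for the two-pion continuum below the \(\rho\), we assign \(0.3\) in total to each real and imaginary part.

\section{Values of the kernels}\label{appB}

At the pole, \(\bar q=1.5680+0.0083i\), \(X_\pi=-0.9900-1.8536i\), \(X_N=-0.2480-0.0027i\) and \(Y=0.00386-0.02726i\). The prefactor in Eq.~\eqref{born} is \(eg/16\pi=79.05\times10^{-3}\). The nodes are \(W_j=7.74511,\ 7.95840,\ 8.68711\).

The crossed-channel averages were evaluated by expanding in \(qx\), with \(\langle q^2x^2\rangle=q^2/3\). The expansion parameter \(|2kq/(W'^2-m^2+2kE_f)|\) is below \(0.2\) at all points used. Superscripts in the table denote \(\epsilon\).

\begin{center}\small
\begin{tabular}{lrrrr}
\toprule
&\(m\)&\(W_+\)&\(W_*\)&\(W_R\)\\
\midrule
\(W\)&6.72258&7.72258&8.21077&\(6.5480-1.2098i\)\\
\(k\)&0&0.9353&1.3533&\(-0.0630-1.2214i\)\\
\(\omega\)&0.0744&1&1.4142&\(0.0108-1.2078i\)\\
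\(n\)&0&0.8726&1.2279&\(0.0485-1.2194i\)\\
\(\phi_1^+\)&0&1&2.011&\(-1.581-0.013i\)\\
\(\phi_1^-\)&0&1&1.506&\(-0.170-1.172i\)\\
\(\phi_0^-\)&1&0&\(-1.92\)&\(4.41-2.05i\)\\
\midrule
\(K^+(W,W_1)\)&1.949&44.88&\(-1.746\)&\(0.814+0.128i\)\\
\(K^+(W,W_2)\)&1.613&4.690&\(-3.592\)&\(0.828+0.105i\)\\
\(K^+(W,W_3)\)&1.015&1.376&2.392&\(0.738+0.046i\)\\
\(K^-(W,W_1)\)&0.0067&43.88&\(-2.549\)&\(0.013-0.964i\)\\
\(K^-(W,W_2)\)&0.0055&3.791&\(-4.333\)&\(-0.011-0.806i\)\\
\(K^-(W,W_3)\)&0.0033&0.697&1.806&\(-0.029-0.447i\)\\
\midrule
\(K_\Delta^+\)&1.777&1.745&1.732&\(1.803+0.067i\)\\
\(K_\Delta^-\)&\(-0.0413\)&\(-0.072\)&\(-0.064\)&\(-0.130+0.065i\)\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
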